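# Cellular Interference Cancellation under Path Loss: The Double-Logarithmic Capacity of Decoded-Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** When interference comes only from adjacent cells, base-stations that exchange decoded messages can use interference alignment (IA) to obtain degrees of freedom (DoFs) in arbitrarily large networks. We determine what this architecture achieves when the remaining interference is kept in the model. We consider an extended hexagonal uplink with $M\times N$ links, constant fading known to all nodes, and path-loss exponent $\alpha>2$. Optimized over all codes and all decoding orders, the capacity per cell at power $P$ is
$$(1+o(1))\,\tfrac{\alpha}{2}\min\{M,N\}\log\log P .$$
More generally, suppose that decoding takes $J$ passes and that messages travel a distance at most $r$. With $T=\log(e+\min\{P,r\})$, the capacity is always of order $J\log(1+T/J)$. Its leading constant is $\frac\alpha2\min\{M,N\}$ whenever $T/J\to\infty$. Positive DoFs are therefore possible exactly when the number of passes is at least logarithmic in $P$ and the range is at least polynomial in $P$. Power control and cancellation attain these limits without any alignment. The converse shows that undecoded distant users act as Gaussian noise, whatever their codebooks, and it tracks the level of this noise along an arbitrary decoding order.

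## I. Introduction

In a network with a fixed number of users, IA gives each user half of the interference-free DoFs [4], even over constant channels [5]. The schemes that achieve this become very expensive as the network grows. Ntranos, Maddah-Ali and Caire [1], [2] proposed a way around this difficulty for cellular systems. A base-station that has decoded its user sends the message over the backhaul, and other base-stations subtract the corresponding signal. For omni-directional hexagonal cells, they obtained $3/4$, $1$ and $7/6$ DoFs per cell with $2\times2$, $2\times3$ and $2\times4$ links. They also proved that $3/4$ is asymptotically optimal among one-shot linear schemes, for any decoding order [1]. Related uses of decoded messages appear in [6], [7], and a more general form of cooperation is studied in [3].

The model of [1] discards all interference from beyond the six adjacent cells, an assumption discussed in its conclusions. The discarded power is proportional to $P$, so it cannot be ignored at high SNR. On the other hand, it comes from codewords, and these might be aligned, or cancelled if their messages travel far enough. This leads to the following question: *What is the Shannon capacity of a large cellular network with decoded-message passing, when every link is present and every code and decoding order is allowed?*

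We answer this question to first order, for all antenna configurations. The architecture does give unbounded rates, but they grow as $\log\log P$. The reason is that a dynamic range of $P$ holds roughly $\log P$ well-separated power levels. If decoding proceeds from the strongest level to the weakest, each user competes only with the users on its own level. These can be placed about $\sqrt{\log P}$ cells apart, which gives a signal-to-interference ratio of about $(\log P)^{\alpha/2}$. Our main result is that no scheme improves on this exponent.

The closest earlier result on distant interference is due to Lozano, Heath and Andrews [8], who showed that spectral efficiency saturates when the channel has to be learned. Here the channel is known perfectly, so distant interference cannot be assumed to behave as noise. We are not aware of an earlier converse for the architecture of [1] that covers both distant interference and arbitrary codes.

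Several ingredients of our proofs are classical. Geometric power profiles for successive cancellation go back to Viterbi [9], and message splitting to work such as [10]. The converse uses de Bruijn's identity [11] and Hermite expansions [14]. Its smoothing lemma is in the spirit of the central limit theorems of [12], [13], but it needs no regularity of the summands. The bookkeeping over nested boxes resembles the local entropy averages of [15].

Section II defines the model. Section III states the achievability and converse theorems and proves them. Four supporting lemmas are proved in the appendices.

## II. Cellular Model

As in [1], cells are labeled by the Eisenstein integers $a+b\omega$, where $\omega=e^{2\pi i/3}$. The network $\mathcal V$ consists of the cells with $0\le a,b<D$. Each cell has one user with $M$ antennas and one base-station with $N$ antennas. Base-station $u$ observes
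$$\mathbf y_u=\sum_{v\in\mathcal V}g_{uv}\mathbf H_{uv}\mathbf x_v+\mathbf z_u,\qquad g_{uv}=(1+|u-v|)^{-\alpha/2},\quad \alpha>2, \tag{1}$$
where $\mathbf z_u\sim\mathcal{CN}(0,\mathbf I)$. Each user has average power at most $P\ge1$.

### A. Fading

The entries $H^{ij}_{uv}$ of the matrices $\mathbf H_{uv}$ are independent copies of a circularly symmetric variable $H$. We assume that $\mathbb E|H|^2=1$, that all moments of $H$ are finite, and that $\mathbb E\log|H|>-\infty$. Rayleigh fading and uniform phase fading are examples. The matrices are drawn once, for all pairs of lattice points. They remain constant and are known to all nodes.

### B. Network Interference Cancellation

**Definition 1 ($(J,r)$ scheme).** User $v$ has independent uniform messages $W_v^1,\dots,W_v^J$, which an arbitrary encoder maps to a codeword $X_v$ of length $n$. Decoding takes $J$ passes. Pass $j$ visits the cells in an order $\pi_j$. When cell $u$ is visited, its base-station estimates $W_u^j$ and announces the estimate. It may use any function of its received block $Y_u$ and of the estimates already announced by base-stations within distance $r$, including itself. An error occurs if any estimate is wrong.

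The codes, rates and orders may depend on the entire channel realization. The architecture of [1] has $J=1$ and $r=1$. The genie in the converse of [1], which reveals all earlier messages, corresponds to $J=1$ and $r=\infty$.

### C. Problem Statement

Let $C_\Sigma$ be the supremum of the sum rates of $(J,r)$ schemes whose error probability vanishes as $n\to\infty$. We study the capacity per cell of the extended network,
$$C(P,J,r)=\limsup_{D\to\infty}\ \mathbb E[C_\Sigma]/|\mathcal V| .$$
Throughout,
$$m=\min\{M,N\},\qquad T=\log(e+\min\{P,r\}),$$
and logarithms are natural. The letter $c$ denotes a positive constant that may change from line to line. It depends only on $\alpha$, $M$, $N$, the law of $H$, and the parameter $\delta$ below.

## III. The Capacity of Decoded-Message Passing

**Theorem 1 (Achievability).** For all $P\ge1$, $J\ge1$ and $0\le r\le\infty$,
$$C(P,J,r)\ \ge\ \frac{m\alpha}{2}\,J\Big[\log\Big(1+\frac TJ\Big)-\log\log\Big(e+\frac TJ\Big)\Big]-cJ .$$

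**Theorem 2 (Converse).** For every $0<\delta<1/2$ and all $P\ge1$, $J\ge1$ and $0\le r\le\infty$,
$$C(P,J,r)\ \le\ \frac{m\alpha}{2(1-\delta)}\,J\log\Big(1+\frac TJ\Big)+cJ .$$
In addition, $C(P,J,r)\le cT$.

**Corollary 1.**

1. Uniformly in $P$, $J$ and $r$, we have $C=\Theta\big(J\log(1+T/J)\big)$.
2. If $T/J\to\infty$, then $C=(1+o(1))\frac{m\alpha}{2}J\log(T/J)$. In particular, $C(P,1,\infty)\sim\frac{m\alpha}2\log\log P$.
3. If $J$ and $r$ depend on $P$, then $\liminf_{P\to\infty}C/\log P>0$ if and only if $J=\Omega(\log P)$ and $r=P^{\Omega(1)}$.

*Proof.* Part 2 is immediate, and part 3 follows from part 1. For the upper bound in part 1, use the first bound of Theorem 2 when $J\le T$ and the second otherwise.

For the lower bound, Theorem 1 suffices when $T/J$ is at least a large constant $c_1$. Otherwise, since $J\log(1+T/J)\le T$, it is enough to achieve order $T$. If $T\ge c_1$, use only $\lfloor T/c_1\rfloor$ passes. If $T<c_1$, transmitting at unit power and treating interference as noise gives a positive constant. ∎

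**Remark 1.** The converse holds for every network of side $D\ge 2P^{1/(\alpha-\delta/2)}$, which is roughly the size at which the weakest links reach the noise level. The DoF results of [4], [5] concern the opposite regime, in which the network is fixed and $P\to\infty$.

**Remark 2.** Joint processing of all received samples achieves $m\log P-c$ per cell, by inequality (2) below. For any fixed number of passes, sharing decoded messages achieves only the logarithm of this rate, up to a constant factor.

### A. Achievability (Proof of Theorem 1)

We may assume that $T/J$ exceeds a large constant, since otherwise the bound is trivial. Put $P'=\min\{P,(1+r)^{\alpha-2}\}$, so that $T/c\le\log P'\le cT$. Let $k\ge2$ be the largest integer with $2k^{\alpha Jk^2}\le P'$. Then
$$k^2\ge\frac{T/J}{c\log(T/J)} .$$

Color the cells $1,\dots,k^2$ according to their coset modulo $k\mathbb Z(\omega)$. Every pass visits the colors in increasing order. All nodes use $m$ antennas. A user of color $f$ encodes its $j$th message with an independent Gaussian codebook of power
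$$P_i=k^{\alpha(Jk^2-i+1)},\qquad i=(j-1)k^2+f,$$
and transmits the sum of its $J$ codewords. Its total power is at most $2P_1\le P'$.

When base-station $u$ decodes its layer of index $i$, it has cancelled all layers of smaller index within distance $r$. It treats everything else as noise. Averaged over the fading, the remaining terms have the following powers.

- The other layers of index $i$ lie on a coset of $k\mathbb Z(\omega)$ and contribute at most $ck^{-\alpha}P_i$.
- The layers of larger index contribute at most $cP_{i+1}=ck^{-\alpha}P_i$.
- The users beyond distance $r$ and the thermal noise contribute at most $cP'(1+r)^{2-\alpha}+m\le c\le ck^{-\alpha}P_i$.

Let $\mathbf N$ be the covariance of these terms, and let $\mathbf H$ be the $m\times m$ direct channel. The layer supports the rate
$$\log\det\Big(\mathbf I+\frac{P_i}{m}\mathbf N^{-1}\mathbf H\mathbf H^{\rm H}\Big)\ \ge\ m\log\frac{P_i}{\operatorname{tr}\mathbf N}+\log|\det\mathbf H|^2 .$$
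Any square matrix $\mathbf G$ with independent circularly symmetric entries satisfies
$$\mathbb E\log|\det\mathbf G|\ge\sum_i\mathbb E\log|G_{ii}| . \tag{2}$$
Indeed, averaging over the phase of $G_{11}$ by Jensen's formula gives at least $\log|G_{11}\det \mathbf G'|$, where $\mathbf G'$ is the complementary submatrix, and (2) follows by induction.

By (2) and the concavity of the logarithm, each layer has expected rate at least $m\alpha\log k-c$. Summing over the $J$ layers proves the theorem. ∎

### B. Converse (Proof of Theorem 2)

Fix the channel realization and a scheme. The argument has four parts.

- We bound each decoding step in terms of two noise covariances, a *floor* at the receiver and a *threshold* at the transmitter. The step contributes $m$ times the logarithm of their ratio, plus two penalties.
- We show that a well-spread set of undecoded users allows this ratio to be reduced at almost no penalty.
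- We repeat the reduction over nested boxes. The floors are kept monotone along the decoding order, which limits the number of different floors needed.
- Users that share a floor may be concentrated in space. In that case we pay for the reduction, and charge the payment to a potential whose initial value is about $\log(1+T/J)$ per step.

#### 1) Floors and thresholds

Number the decoding steps $t=1,\dots,J|\mathcal V|$. Step $t$ takes place in cell $u_t$ and decodes a message $U_t$. Let $S_v^t$ be the messages of user $v$ decoded in the first $t$ steps, and let $\mathcal S_u^t=(S_v^t:|u-v|\le r)$.

Replacing the announced estimates by the true messages does not change the event that all estimates are correct. Fano's inequality therefore gives
$$n\sum_tR_t\le\sum_tI(U_t;Y_{u_t}\mid\mathcal S_{u_t}^{t-1})+o(n), \tag{3}$$
where $R_t$ is the rate of $U_t$.

We regard $X_v$ as a vector in $\mathbb C^M\otimes\mathbb C^n$, on which $\mathbf H_{uv}$ acts as $\mathbf H_{uv}\otimes\mathbf I$. For an $n\times n$ matrix $A\succeq0$, let $Z_A$ denote independent circular Gaussian noise of covariance $\mathbf I\otimes A$, on the appropriate number of antennas. Let $L_u=\sum_{v\ne u}g_{uv}\mathbf H_{uv}X_v$ be the interference at $u$.

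For $u=u_t$, a floor $A\succeq\mathbf I$ and a threshold $\Theta\succ0$, define
$$a_t(A)=h(L_u+Z_A\mid\mathcal S_u^t)-h(L_u+Z_{\mathbf I}\mid\mathcal S_u^t),$$
$$b_t(\Theta)=I(U_t;X_u+Z_\Theta\mid S_u^{t-1}).$$
The first quantity is small when the residual interference already acts like noise of covariance $A$. The second is the part of $U_t$ that is visible above the level $\Theta$.

**Lemma 1.** For $\theta\ge1$ and $u=u_t$,
$$I(U_t;Y_u\mid\mathcal S_u^{t-1})\le a_t(A)+b_t(\theta A)+nm\log\theta+n\log\det(\mathbf I+\mathbf H_{uu}\mathbf H_{uu}^{\rm H}). \tag{4}$$
Moreover, for $A'\succeq A$ and $\Theta'\preceq\Theta$,
$$0\le a_t(A')-a_t(A)\le N\log\det(A'A^{-1}),\qquad 0\le b_t(\Theta')-b_t(\Theta)\le M\log\det(\Theta\Theta'^{-1}). \tag{5}$$

*Proof.* See Appendix A.

#### 2) Undecoded users act as noise

The next lemma concerns arbitrary distributions. We write $\|X\|_2=(\mathbb E\|X\|^2)^{1/2}$ for a random vector, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

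Consider a square-integrable $X_v\in\mathbb C^{n_0}$ with side information $S_v$. With independent $\xi_v\sim\mathcal{CN}(0,\mathbf I)$, put
$$e_v=X_v-\mathbb E[X_v\mid X_v+\xi_v,S_v],\qquad \Gamma_v=\mathbb E[e_ve_v^{\rm H}],\qquad\tilde\Gamma_v=\mathbb E[e_ve_v^{\rm T}].$$
Define the real-linear map $\mathsf R_vz=\Gamma_vz+\tilde\Gamma_v\bar z$.

**Lemma 2.** We have $\Gamma_v\preceq\mathbf I$ and $\|\Gamma_v\|_F^2+\|\tilde\Gamma_v\|_F^2\le n_0$. Suppose that the pairs $(X_v,S_v)$, a further pair $(X_0,S_0)$, and $Z\sim\mathcal{CN}(0,\mathbf I)$ are independent. Let
$$Y=\sum_vF_vX_v+X_0+Z,\qquad \hat Z=\mathbb E[Z\mid Y,S_0,(S_v)_v].$$
If $\|F_v\|\le\rho\le1$, $\|B_v\|\le\beta$, $\nu_v\ge0$ and $\sum_v\nu_v\le1$, then
$$\Big\|\sum_v\nu_vB_v\mathsf R_vF_v^{\rm H}\hat Z\Big\|_2\le\beta\sqrt{n_0}\,\Big(\rho^2+\max_v\sqrt{\nu_v}\Big).$$

*Proof.* See Appendix B.

The vector $-\hat Z$ is the score of $Y$. The lemma thus says that $Y$ has little Fisher information in the directions in which many of the $X_v$ are hard to estimate.

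A *box* of side $d=2^k$ is a set of lattice points whose two coordinates lie in dyadic intervals of length $d$. Set
$$\eta=\frac{\delta}{8(\alpha+3)},\qquad\zeta=\frac{2\eta\delta}{3\alpha+9},\qquad\theta(d)=d^{\alpha-\delta/2}.$$
For a box $Q$ of side $d$, we use the following notation.

- $\ell$ is the largest power of two not exceeding $d^{1-\eta}$.
- $s$ is the smallest power of two that is at least $d^{\zeta}$.
- $\lambda=\theta(d)/\theta(d/s)\le s^\alpha$.
- Two cells are *near* if their distance is less than $\ell$, and *far* otherwise.
- Nonnegative weights on $Q\cap\mathcal V$ are *spread* if their total is at most $1$, each cell has weight at most $d^{-\delta}$, and each box of side $\ell$ has weight at most $d^{-\eta\delta}$.

Below, $d_0$ is a sufficiently large constant, with the same dependencies as $c$.

Let $\sigma^2=\mathbb E[|H|^2\mathbb 1\{|H|\le d^\eta\}]$, which is at least $1/2$ for $d\ge d_0$. For each choice of antenna indices $i,i',j,j'$, define two matrices $K$ and $\tilde K$ indexed by $Q\times Q$. They vanish on near pairs, and on far pairs
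$$K_{uv}=\sigma^{-2}H_{uv}^{ij}\overline{H_{uv}^{i'j'}}-\mathbb 1\{i=i',\,j=j'\},\qquad\tilde K_{uv}=\sigma^{-2}H_{uv}^{ij}H_{uv}^{i'j'} .$$

**Definition 2 (Good box).** The box $Q$ is *good* if $|H^{ij}_{uv}|\le d^\eta$ for all $u,v\in Q$ and all $i,j$, and if each of the matrices $K$, $\tilde K$ above satisfies
$$\|\operatorname{diag}(\mu)^{1/2}K\operatorname{diag}(\nu)^{1/2}\|\le d^{-\delta/4}\quad\text{for all spread }\mu,\nu. \tag{6}$$

**Lemma 3.** A box of side $d\ge d_0$ is good with probability at least $1-c/d$.

*Proof.* See Appendix C.

This is the only property of the cross links that the converse needs. It does not refer to the scheme.

**Lemma 4.** Let $Q$ be a good box of side $d\ge d_0$. Let $\mu,\nu$ be spread weights, $A\succeq\mathbf I$ a floor, and $\tau\ge0$ a time. Then there are a matrix $0\preceq\Delta\preceq\lambda A$ and numbers $p_u,q_u\ge0$ such that
$$\sum_u\mu_up_u\le cs^{-3},\qquad\sum_u\nu_uq_u\le s^{-3},$$
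and the following hold for every step $t$ with $u_t\in Q$.

(a) If $t>\tau$, then $b_t\big(\theta(d/s)(A+\Delta)\big)\le b_t\big(\theta(d)A\big)+nq_{u_t}$.

(b) If $t\le\tau$, or if $r<\ell$, then $a_t(A'+\Delta)\le a_t(A')+np_{u_t}$ for every $A'\succeq A$.

*Proof.* See Appendix D.

The two parts point in opposite directions in time. The users that are undecoded at time $\tau$ justify a lower threshold *after* $\tau$ and a higher floor *before* $\tau$. The next construction reconciles the two.

#### 3) Following the decoding order

Let $d_*=4(r+1)^2$. If $d>d_*$, then $\ell\ge\sqrt d/2>r$.

**Definition 3 (Group).** A *group* is a nonempty set $\mathcal G$ of steps whose cells lie in a specified box of side $d$, together with floors $A_t\succeq\mathbf I$ that are non-increasing in $t\in\mathcal G$. If $d>d_*$, the floors are required to be equal.

The *drop* of $\mathcal G$ is $\frac1n\log\det(A_{\rm first}A_{\rm last}^{-1})$. Its *span* is the number of passes from its first step to its last, inclusive. Put
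$$w(\mathcal G)=\text{drop}+\text{span}+(\alpha+3)\log\min\{d,d_*\},\qquad\kappa=\frac{m\alpha}{2(1-\delta)},$$
and
$$\Psi(\mathcal G)=\frac1n\sum_{t\in\mathcal G}\big[a_t(A_t)+b_t(\theta(d)A_t)\big]+\kappa|\mathcal G|\log\frac{d^2w(\mathcal G)}{|\mathcal G|}. \tag{7}$$
We call the two terms of (7) the *cost* and the *potential*. A cell has one step in each pass, so $|\mathcal G|\le d^2\cdot\text{span}$. Hence the potential is nonnegative.

**Lemma 5.** Let $\mathcal G$ be a group in a good box of side $d\ge d_0$. Its steps can be partitioned into groups $\mathcal G_i$, with new floors and in strictly smaller boxes, such that
$$\sum_i\Psi(\mathcal G_i)\le\Psi(\mathcal G)+c|\mathcal G|d^{-\zeta/2}.$$

*Proof.* We use the log-sum inequality: for any partition of $\mathcal G$ and any $x_i>0$,
$$\sum_i|\mathcal G_i|\log\frac{x_i}{|\mathcal G_i|}\le|\mathcal G|\log\frac{\sum_ix_i}{|\mathcal G|}. \tag{8}$$

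*Step 1: Cutting in time.* Scan $\mathcal G$ in order, and start a new piece whenever the drop of the current piece would exceed $s$. There are at most $\text{drop}/s$ cuts, and each increases the sum of the values of $w$ by at most $1+(\alpha+3)\log d$. This sum is therefore at most $w(\mathcal G)(1+cd^{-\zeta/2})$.

By (8), the total potential increases by at most $c|\mathcal G|d^{-\zeta/2}$, and the cost is unchanged. We treat each piece separately, so from now on $\mathcal G$ has drop at most $s$. Write $w=w(\mathcal G)$.

*Step 2: Concentrated steps.* Call a sub-box of side $d'\in\{1,\ell\}$ *heavy* if it contains more than $(d'/d)^\delta|\mathcal G|$ steps of $\mathcal G$. There are at most $(d/d')^\delta$ heavy boxes of side $d'$. The steps in each heavy cell form a new group. So do the remaining steps in each heavy box of side $\ell$.

For such a group $\mathcal G_i$, keep the floors if $M\le N$, and multiply them by $\theta(d)/\theta(d')$ otherwise. In both cases $w(\mathcal G_i)\le w$. By (5), the cost of each step increases by at most
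$$m\log\frac{\theta(d)}{\theta(d')}\le\kappa(2-2\delta)\log\frac d{d'} .$$
The cost increase of $\mathcal G_i$ plus its potential is therefore at most
$$\kappa|\mathcal G_i|\log\frac{d^2w\,x_i}{|\mathcal G_i|},\qquad x_i=(d'/d)^{2\delta}. \tag{9}$$
These numbers $x_i$ sum to at most $d^{-\delta}+d^{-\eta\delta}$.

*Step 3: Spread steps.* Call the remaining steps *light*, and suppose that there is at least one. Its cell is not heavy, so $|\mathcal G|\ge d^\delta\ge s^2$. Let $\mu_u$ be the number of light steps in cell $u$ divided by $|\mathcal G|$. These weights are spread. Write $\theta=\theta(d)$ and $\theta'=\theta(d/s)$.

Suppose first that $d>d_*$. Then all floors equal some $A$, and $r<\ell$. Apply Lemma 4 with $\nu=\mu$ and $\tau=0$, and give every light step the floor $A+\Delta$. With $\theta'$ in place of $\theta$, the cost increases by at most $c|\mathcal G|s^{-3}$. The drop remains zero.

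Now suppose that $d\le d_*$. Divide the light steps into consecutive nonempty classes $\mathcal C_1,\dots,\mathcal C_k$, with $k\le s^2$ and $|\mathcal C_i|\le2|\mathcal G|/s^2$. Let $A^{(i)}$ be the floor of the first step of $\mathcal C_i$, and let $A^{(k+1)}$ be the floor of the last light step. Thus
$$A^{(i)}\succeq A_t\succeq A^{(i+1)}\qquad\text{for }t\in\mathcal C_i .$$
For each $i\le k$, apply Lemma 4 with the floor $A^{(i)}$ and with $\tau$ equal to the time just before the first step of $\mathcal C_i$. Take $\mu$ as above, and let $\nu_u$ be the number of steps of $\mathcal C_i$ in cell $u$ divided by $|\mathcal G|$. This gives $\Delta_i$, $p^{(i)}$ and $q^{(i)}$. Define the non-increasing sequence
$$\hat A_i=A^{(i)}+\sum_{j=i}^k\Delta_j,\qquad i=1,\dots,k+1 .$$
*The steps of $\mathcal C_i$ receive the floor $\hat A_{i+1}$.* Since $\hat A_1\preceq(1+s^2\lambda)A^{(1)}\preceq s^{\alpha+3}A^{(1)}$,
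$$\tfrac1n\log\det(\hat A_1\hat A_{k+1}^{-1})\le\text{drop}(\mathcal G)+(\alpha+3)\log s. \tag{10}$$

Let $t\in\mathcal C_i$. This step precedes the classes $\mathcal C_j$ with $j>i$, and $A^{(i+1)}\succeq A^{(j)}$ for these $j$. Adding the matrices $\Delta_j$ one at a time and using Lemma 4(b), we obtain
$$a_t(\hat A_{i+1})\le a_t(A^{(i+1)})+n\sum_{j>i}p^{(j)}_{u_t}\le a_t(A_t)+n\sum_{j>i}p^{(j)}_{u_t}.$$
Next, (5) gives
$$b_t(\theta'\hat A_{i+1})\le b_t(\theta'\hat A_i)+M\log\det(\hat A_i\hat A_{i+1}^{-1}).$$
By monotonicity and Lemma 4(a),
$$b_t(\theta'\hat A_i)\le b_t\big(\theta'(A^{(i)}+\Delta_i)\big)\le b_t(\theta A^{(i)})+nq^{(i)}_{u_t}\le b_t(\theta A_t)+nq^{(i)}_{u_t}.$$

Sum these inequalities over the light steps and divide by $n$. The terms $p$ and $q$ contribute at most $c|\mathcal G|ks^{-3}\le c|\mathcal G|/s$. The determinants telescope, so by (10) they contribute at most
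$$M\,\frac{2|\mathcal G|}{s^2}\big(s+(\alpha+3)\log s\big)\le c|\mathcal G|/s .$$

In both cases, therefore, the cost of the light steps increases by at most $c|\mathcal G|/s$. Partition these steps according to the $s^2$ sub-boxes of side $d/s$. Each resulting group has $w(\mathcal G_i)\le w$. When $d\le d_*$, this holds because the last term of $w$ falls by $(\alpha+3)\log s$, which compensates for (10). The potential of each such group is thus at most the expression in (9), with $x_i=s^{-2}$.

*Step 4: Summing.* Over all new groups, $\sum_ix_i\le1+2d^{-\eta\delta}$. Applying (8) completes the proof. ∎

#### 4) Completing the bound

Let $d_1$ be the least power of two with $\theta(d_1)\ge P$, and assume that $D\ge d_1$. Start with one group for each box of side $d_1$ that meets $\mathcal V$. It contains all steps in that box, with all floors equal to $\mathbf I$.

We have $a_t(\mathbf I)=0$. By the chain rule and the power constraint,
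$$\sum_tb_t(\theta(d_1)\mathbf I)\le\sum_vI(X_v;X_v+Z_{\theta(d_1)\mathbf I})\le n|\mathcal V|P/\theta(d_1)\le n|\mathcal V| .$$
The initial boxes cover at most $4|\mathcal V|$ lattice points, and each initial group has $w\le J+cT$. By (8), the initial sum of $\Psi$ is at most
$$|\mathcal V|+\kappa J|\mathcal V|\log(4+cT/J).$$

Apply Lemma 5 repeatedly, until every group lies in a box that has side less than $d_0$ or is not good. Each step meets each dyadic side length at most once, and $\sum_{d}d^{-\zeta/2}\le c$ over these lengths. Hence the sum of $\Psi$ increases by at most $cJ|\mathcal V|$.

Now apply (4) to every step, with its final floor and with $\theta=\theta(d)$ for its final box. Since potentials are nonnegative, (3) yields
$$C_\Sigma\le\kappa J|\mathcal V|\log\Big(1+\frac TJ\Big)+cJ|\mathcal V|+J\sum_{u\in\mathcal V}\log\det(\mathbf I+\mathbf H_{uu}\mathbf H_{uu}^{\rm H})+Jm\alpha\sum_{d\ge d_0}n_d\log d .$$
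Here $n_d$ is the number of cells of $\mathcal V$ that lie in a box of side $d$ that is not good. The right side depends only on the channel. Lemma 3 gives $\mathbb E\,n_d\le c|\mathcal V|/d$, so the last two terms have expectation at most $cJ|\mathcal V|$. This proves the first bound of Theorem 2.

For the second bound, give each base-station in advance all messages of the other cells within distance $r$. Regard each user's messages as a single message, so that $J=1$. Lemma 1 remains valid with this larger side information. So does Lemma 4 for $d>d_*$, because its proof reveals all messages of the near cells.

Run the same refinement, but also stop as soon as $d\le d_*$. A step stopped for this reason contributes $m\log\theta(d)\le m\alpha\log\min\{d_1,d_*\}\le cT$. The other terms total at most $cT$ per cell in expectation. Hence $C\le cT$. ∎

## IV. Conclusions

We have determined the first-order capacity of decoded-message passing in an extended cellular network with path loss. With one pass and unlimited range it equals $\frac\alpha2\min\{M,N\}\log\log P$. Further passes share the available dynamic range, and a finite range $r$ has the effect of replacing $P$ by $\min\{P,r\}$. The gain over a network without cooperation is thus unbounded, but only if messages travel an unbounded distance. In the regime $T/J\to\infty$, neither lattice codes nor symbol extensions nor any other form of alignment can improve the leading term obtained by power control and a periodic decoding order.

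Two questions remain open. When $J$ is of order $\log P$ or larger, our bounds determine the capacity only up to a constant factor, so the exact DoFs with unlimited passes are unknown. We have also not determined the second-order term for fixed $J$.

## Appendix A: Proof of Lemma 1

Write $u=u_t$, $\mathbf H=\mathbf H_{uu}$ and $Y'=Y_u+Z_{A-\mathbf I}$. Note that $\mathcal S_u^t=(\mathcal S_u^{t-1},U_t)$. Adding noise increases entropy, so
$$I(U_t;Y_u\mid\mathcal S_u^{t-1})\le I(U_t;Y'\mid\mathcal S_u^{t-1})+\big[h(Y'\mid\mathcal S_u^t)-h(Y_u\mid\mathcal S_u^t)\big].$$
The bracket equals $I(Z_{A-\mathbf I};Y'\mid\mathcal S_u^t)$. Revealing $X_u$ shows that it is at most $a_t(A)$.

Revealing $L_u$ bounds the first term by $I(U_t;\mathbf HX_u+Z_A\mid S_u^{t-1})$. Also revealing $X_u+Z_{\theta A}$, with independent noise, bounds this by
$$b_t(\theta A)+h(Z_A-\mathbf HZ_{\theta A})-h(Z_A)=b_t(\theta A)+n\log\det(\mathbf I+\theta\mathbf H\mathbf H^{\rm H}).$$
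Since $\mathbf H$ has rank at most $m$, (4) follows.

Next,
$$a_t(A')-a_t(A)=I(Z_{A'-A};Z_{A'-A}+L_u+Z_A\mid\mathcal S_u^t). \tag{11}$$
This is nonnegative, and revealing $L_u$ bounds it by $N\log\det(A'A^{-1})$.

Finally, put $\Sigma=\mathbf I\otimes(\Theta'^{-1}-\Theta^{-1})$. Observing $X_u+Z_{\Theta'}$ is statistically equivalent to observing both $X_u+Z_\Theta$ and $\Sigma^{1/2}X_u+Z_{\mathbf I}$, with independent noises. For any $\tau<t$, let $\Gamma$ be the error covariance of the conditional-mean estimate of $X_u$ from $(X_u+Z_\Theta,S_u^\tau)$. The chain rule and the Gaussian maximum-entropy bound give
$$0\le b_t(\Theta')-b_t(\Theta)\le h(\Sigma^{1/2}X_u+Z_{\mathbf I}\mid X_u+Z_\Theta,S_u^\tau)-h(Z_{\mathbf I})\le\log\det(\mathbf I+\Sigma\Gamma). \tag{12}$$
Since $\Gamma\preceq\mathbf I\otimes\Theta$, this proves (5). ∎

## Appendix B: Proof of Lemma 2

The vector $-e_v$ is also the error in estimating $\xi_v$ from $(X_v+\xi_v,S_v)$. Hence $\Gamma_v\preceq\mathbf I$ and $\|e_v\|_2^2\le n_0$. Since $e_v$ is orthogonal to all functions of $(X_v+\xi_v,S_v)$,
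$$\mathbb E[e_v\xi_v^{\rm H}]=-\Gamma_v,\qquad\mathbb E[e_v\xi_v^{\rm T}]=-\tilde\Gamma_v .$$
The degree-one term in the Hermite expansion of $\mathbb E[e_v\mid\xi_v]$ is therefore $-\mathsf R_v\xi_v$, and the constant term is zero. Bessel's inequality gives the Frobenius bound.

We now couple every $\xi_v$ to the same receiver noise $Z$. With independent standard Gaussian vectors $Z_v$, set
$$\xi_v=F_v^{\rm H}Z+(\mathbf I-F_v^{\rm H}F_v)^{1/2}Z_v .$$
Then $\xi_v$ is standard Gaussian, and $Z-F_v\xi_v$ is independent of $\xi_v$. We can write
$$Y=F_v(X_v+\xi_v)+\Big[(Z-F_v\xi_v)+X_0+\sum_{v'\ne v}F_{v'}X_{v'}\Big].$$
The bracket and the side information other than $S_v$ are jointly independent of $(X_v,S_v,\xi_v)$. Consequently,
$$\mathbb E[e_v\mid Y,S_0,(S_{v'})_{v'}]=0\qquad\text{for every }v. \tag{13}$$

In the singular bases of $F_v$, each real coordinate of $\xi_v$ is correlated with at most one coordinate of $Z$, with coefficient at most $\rho$. By Mehler's formula [14], conditioning on $Z$ maps the degree-$k$ Hermite functions of $\xi_v$ to degree-$k$ Hermite functions of $Z$, with norm at most $\rho^k$. Since $\mathbb E[e_v\mid Z]=\mathbb E[\,\mathbb E[e_v\mid\xi_v]\mid Z]$,
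$$\mathbb E[e_v\mid Z]=-\mathsf R_vF_v^{\rm H}Z+r_v,\qquad\|r_v\|_2\le\rho^2\sqrt{n_0}.$$

The errors $e_v$ are conditionally independent given $Z$, so
$$\Big\|\sum_v\nu_vB_v\big(e_v-\mathbb E[e_v\mid Z]\big)\Big\|_2^2\le\beta^2n_0\sum_v\nu_v^2\le\beta^2n_0\max_v\nu_v .$$
Combining the last two displays,
$$\Big\|\sum_v\nu_vB_ve_v+\sum_v\nu_vB_v\mathsf R_vF_v^{\rm H}Z\Big\|_2\le\beta\sqrt{n_0}\Big(\rho^2+\max_v\sqrt{\nu_v}\Big).$$
Take the conditional expectation given $Y$ and all side information. This does not increase the norm. It removes the first sum, by (13), and replaces $Z$ by $\hat Z$ in the second. ∎

## Appendix C: Proof of Lemma 3

Since $H$ has all moments, the bound $|H^{ij}_{uv}|\le d^\eta$ fails somewhere in $Q$ with probability at most $c/d$. It therefore suffices to prove (6) with each fading coefficient replaced by $H\mathbb 1\{|H|\le d^\eta\}$. Each matrix $K$ or $\tilde K$ then has independent entries bounded by $R=3d^{2\eta}$. The entries have mean zero, by circular symmetry and the definition of $\sigma^2$.

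Let $k=\lfloor d^\delta\rfloor$. The square of the norm in (6) is convex in $\mu$ and in $\nu$ separately. Spread weights lie in the polytope $\{0\le\mu_u\le1/k,\ \sum_u\mu_u\le1\}$. Its vertices are $1/k$ times the indicators of sets of at most $k$ cells. Thus the norm in (6) is at most $1/k$ times the largest norm of a $k\times k$ submatrix of $K$.

We use the standard net argument [16]. For fixed unit vectors $x,y$, Hoeffding's inequality gives
$$\Pr\{|x^{\rm H}Ky|>z\}\le4e^{-z^2/(4R^2)} .$$
The unit sphere of $\mathbb C^k$ has a $1/4$-net with at most $9^{2k}$ points, and the norm of a matrix is at most twice the maximum of its bilinear form over two such nets. There are at most $d^{4k}$ submatrices. Hence some submatrix has norm greater than $2z$ with probability at most $4(9d)^{4k}e^{-z^2/(4R^2)}$.

For $z=cR\sqrt{k\log d}$ with $c$ large, this probability is at most $1/d$. Moreover, $2z/k\le d^{-\delta/4}$ for $d\ge d_0$. A union bound over the $2M^2N^2$ matrices finishes the proof. ∎

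## Appendix D: Proof of Lemma 4

Write $\theta=\theta(d)$ and normalize the inputs as $X_v'=(\mathbf I\otimes(\theta A)^{-1/2})X_v$. Let $\Gamma_v,\tilde\Gamma_v,\mathsf R_v$ be the quantities of Lemma 2 for the pair $(X_v',S_v^\tau)$, with $n_0=Mn$. View $\Gamma_v$ as an $M\times M$ array of $n\times n$ blocks $\Gamma_v^{jj'}$, and put
$$\Gamma_v^\circ=\sum_j\Gamma_v^{jj}\preceq M\mathbf I,\qquad\bar\Gamma=\sum_v\nu_v\Gamma_v^\circ,\qquad\epsilon=s^{-\alpha-3}.$$
Let $\Pi$ be the projection onto the eigenspaces of $\bar\Gamma$ with eigenvalue at least $\epsilon$. Define
$$\Delta=(\lambda-1)A^{1/2}\Pi A^{1/2}.$$

*Part (a).* In the normalized coordinates, the old threshold $\theta A$ is $\mathbf I$. The new threshold $\theta(d/s)(A+\Delta)$ has inverse $\mathbf I+(\lambda-1)(\mathbf I-\Pi)$. By (12) and $\log\det(\mathbf I+\Sigma\Gamma)\le\operatorname{tr}(\Sigma\Gamma)$, part (a) holds with
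$$nq_v=\lambda\operatorname{tr}\big((\mathbf I-\Pi)\Gamma_v^\circ\big).$$
The choice of $\Pi$ gives $\sum_v\nu_vq_v\le\lambda\epsilon\le s^{-3}$.

*Part (b).* For $u\in Q\cap\mathcal V$, let $\mathcal T_u$ consist of all messages of the cells near $u$, together with $S_v^\tau$ for every far cell $v$. Under either hypothesis of (b), $\mathcal S_u^t$ is a function of $\mathcal T_u$. In (11), removing receiver noise and adding side information can only increase the mutual information. So (b) holds with
$$np_u=I(Z_\Delta;Z_\Delta+L_u+Z_A\mid\mathcal T_u).$$

Multiplication by $\mathbf I\otimes A^{-1/2}$ commutes with the channel. It turns $L_u+Z_A$ into
$$Y=\sum_{v\ne u}F_{uv}X_v'+Z,\qquad F_{uv}=\sqrt\theta\,g_{uv}\mathbf H_{uv},$$
where $Z$ is standard Gaussian. It turns $Z_\Delta$ into noise $Z'$ of covariance $\Sigma=(\lambda-1)\,\mathbf I\otimes\Pi$. Let $\hat Z_u=\mathbb E[Z\mid Y,\mathcal T_u]$.

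Given $\mathcal T_u$, the score of $Y$ is $-\hat Z_u$, and the score $\psi_x$ of $Y+\sqrt x\,Z'$ is a conditional expectation of $-\hat Z_u$. De Bruijn's identity [11] states that
$$\frac{d}{dx}\,h(Y+\sqrt x\,Z'\mid\mathcal T_u)=\mathbb E[\psi_x^{\rm H}\Sigma\psi_x].$$
By Jensen's inequality this is at most $\mathbb E[\hat Z_u^{\rm H}\Sigma\hat Z_u]$. Integrating over $0\le x\le1$ gives
$$np_u\le\lambda\|(\mathbf I\otimes\Pi)\hat Z_u\|_2^2\le\lambda\epsilon^{-2}\|(\mathbf I\otimes\bar\Gamma)\hat Z_u\|_2^2. \tag{14}$$

With sums over the cells $v\in Q\cap\mathcal V$ that are far from $u$, define
$$\mathsf D_u=\sigma^{-2}\sum_{v\ \rm far}\nu_v\mathbf H_{uv}\mathsf R_v\mathbf H_{uv}^{\rm H},\qquad\bar\Gamma_u=\sum_{v\ \rm far}\nu_v\Gamma_v^\circ .$$
We split
$$\mathbf I\otimes\bar\Gamma=\mathsf D_u+(\mathbf I\otimes\bar\Gamma_u-\mathsf D_u)+\mathbf I\otimes(\bar\Gamma-\bar\Gamma_u)$$
and bound the action of each term on $\hat Z_u$.

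*First term.* Apply Lemma 2 to the far cells of $Q$, with $B_v=\mathbf H_{uv}/(\sigma^2\sqrt\theta\,g_{uv})$. All other cells are placed in $(X_0,S_0)$. For far pairs in $Q$ we have $(3d)^{-\alpha/2}\le g_{uv}\le\ell^{-\alpha/2}$. Since $Q$ is good, we may take
$$\rho=cd^{-\delta/4+(\alpha/2+1)\eta}\le1,\qquad\beta=cd^{\delta/4+\eta}.$$
Using $\nu_v\le d^{-\delta}$ and $(\alpha+3)\eta=\delta/8$, we obtain $\|\mathsf D_u\hat Z_u\|_2^2\le cnd^{-\delta/4}$.

*Second term.* By Jensen's inequality, replacing $\hat Z_u$ by $Z$ does not decrease the norm. For a map $z\mapsto G_1z+G_2\bar z$, the squared norm of the image of $Z$ is $\|G_1\|_F^2+\|G_2\|_F^2$. For $\mathsf D_u-\mathbf I\otimes\bar\Gamma_u$, the $(i,i')$ blocks of $G_1$ and $G_2$ are
$$\sum_{j,j'}\sum_v\nu_vK_{uv}\Gamma_v^{jj'}\qquad\text{and}\qquad\sum_{j,j'}\sum_v\nu_v\tilde K_{uv}\tilde\Gamma_v^{jj'},$$
where $K$ and $\tilde K$ carry the indices $i,i',j,j'$. Applying (6) to each matrix entry gives
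$$\sum_u\mu_u\Big\|\sum_v\nu_vK_{uv}\Gamma_v^{jj'}\Big\|_F^2\le d^{-\delta/2}\sum_v\nu_v\|\Gamma_v^{jj'}\|_F^2,$$
and likewise for $\tilde K$. By the Frobenius bound of Lemma 2, the $\mu$-weighted sum of the squared norms of the second term is at most $cnd^{-\delta/2}$.

*Third term.* Since $|a+b\omega|\ge\frac{\sqrt3}{2}\max\{|a|,|b|\}$, the cells near $u$ lie in at most $25$ boxes of side $\ell$. The weights $\nu$ are spread, so $\|\bar\Gamma-\bar\Gamma_u\|\le25Md^{-\eta\delta}$. The squared norm of this term is thus at most $cnd^{-2\eta\delta}$.

Substituting the three estimates into (14), and using $2\eta\delta\le\delta/4$ and $s\le2d^\zeta$, we conclude that
$$\sum_u\mu_up_u\le c\lambda\epsilon^{-2}d^{-2\eta\delta}\le cs^{3\alpha+6}d^{-(3\alpha+9)\zeta}\le cs^{-3}. \qquad ∎$$

## References

[1] V. Ntranos, M. A. Maddah-Ali, and G. Caire, "Cellular interference alignment: Omni-directional antennas and asymmetric configurations," arXiv:1404.6512, 2014.

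[2] V. Ntranos, M. A. Maddah-Ali, and G. Caire, "Cellular interference alignment," arXiv:1402.3119, 2014.

[3] V. Ntranos, M. A. Maddah-Ali, and G. Caire, "Cooperation alignment for distributed interference management," arXiv:1510.01367, 2015.

[4] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[6] S. Gollakota, S. D. Perli, and D. Katabi, "Interference alignment and cancellation," in *Proc. ACM SIGCOMM*, 2009.

[7] O. Simeone, O. Somekh, H. V. Poor, and S. Shamai, "Local base station cooperation via finite-capacity links for the uplink of linear cellular networks," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

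[8] A. Lozano, R. W. Heath Jr., and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[9] A. J. Viterbi, "Very low rate convolutional codes for maximum theoretical performance of spread-spectrum multiple-access channels," *IEEE J. Sel. Areas Commun.*, vol. 8, 1990.

[10] B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[11] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, vol. 2, 1959.

[12] O. Johnson and A. Barron, "Fisher information inequalities and the central limit theorem," *Probab. Theory Related Fields*, vol. 129, 2004.

[13] R. Eldan, D. Mikulincer, and A. Zhai, "The CLT in high dimensions: Quantitative bounds via martingale embedding," *Ann. Probab.*, vol. 48, 2020.

[14] S. Janson, *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

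[15] M. Hochman and P. Shmerkin, "Local entropy averages and projections of fractal measures," *Ann. of Math.*, vol. 175, 2012.

[16] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.
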